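\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}

\title{Sign assignments and the root system $B_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness of the sign
assignments used in combinatorial Heegaard Floer homology, by
identifying formal bigons and rectangles with roots of type $B$.
\end{abstract}

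\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{OSz} Ozsv\'ath and Szab\'o associated Floer homology groups to
a closed, oriented $3$--manifold by counting holomorphic disks. Sarkar
and Wang \cite{SW} showed that for a \emph{nice} Heegaard diagram the
differential computing $\widehat{\rm HF}$ over $\Z/2\Z$ is a count of
empty bigons and rectangles. Starting from this description, Ozsv\'ath,
Stipsicz and Szab\'o gave a topological proof of the invariance of a
stable version of the theory, first modulo $2$ in \cite{nice} and then
over $\Z$ in \cite{OSS}.

To work over $\Z$ one must attach a sign to every bigon and rectangle.
In \cite{OSS} this is done for all diagrams at once. A bigon or
rectangle in a diagram with $n$ ordered, oriented curves of each kind
determines an element of a finite set $\F_n$ of \emph{formal flows}.
A \emph{sign assignment} is a function $\F_n\to\{\pm1\}$ subject to three
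axioms, which we recall in Definition~\ref{def:sign}. The aim of this
paper is to give a simple proof of the main result of \cite{OSS}.

\begin{thm}[{\cite[Theorem~1.1]{OSS}}]\label{thm:main}
Sign assignments on $\F_n$ exist for every $n\geq1$, and any two of them
are gauge equivalent.
\end{thm}

The proof in \cite{OSS} starts from the signs found by Manolescu,
Ozsv\'ath, Szab\'o and Thurston \cite{MOST} for empty rectangles in a
grid. These are extended to non-empty planar rectangles, to toroidal
rectangles, and, with the help of bigons, to all sign profiles and all
orientations of the sides. Each extension needs its own case analysis.
Our argument uses neither grids nor extensions. A formal generator is a
signed permutation matrix $\x$. The oriented $\alpha$--boundary of a flow
is a root $a$ of the root system $B_n$, and the flow multiplies $\x$ by
the reflection in $a$. If we lift the generators to the Clifford algebra,
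then the single formula
\[
S(\phi)=\widetilde\x\cdot\frac{a}{|a|}\cdot\widetilde\y^{\,-1}
\qquad(\phi\colon\x\to\y)
\]
defines a sign assignment, and all three axioms follow from the Clifford
relation. Uniqueness is proved by sorting a word in the reflections.

The closest earlier work is that of Gallais \cite{Gal}, who obtained the
grid signs of \cite{MOST} from the spin extension of the symmetric group;
see also \cite[Chapter~15]{Grid}. The idea of reading signs from a double
cover of the set of generators comes from there. The double covers
themselves go back to Schur, and their construction from roots in a
Clifford algebra is due to Morris \cite{Mor}. Pin groups also govern the
orientations in the holomorphic theory \cite{Sei,AM}. Our uniqueness
argument is a variant of the classical presentation of a Weyl group by
all of its reflections \cite[Chapter~2]{Car}. What we add is the
description of formal flows by roots, which treats bigons, rectangles and
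all orientations together. The only fact we use without proof is the
standard basis of the Clifford algebra.

In Section~\ref{sec:flows} we recall the definitions, translate them into
the language of roots, and illustrate the result for $n=1,2$.
Section~\ref{sec:diagram}, which is not needed for the proof, records
what the result says in a nice diagram. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}.

\section{Formal flows and their signs}
\label{sec:flows}

We begin with the definitions of \cite[Section~2]{OSS}. Fix $n\ge1$ and
labels $\alpha_1,\dots,\alpha_n$, $\beta_1,\dots,\beta_n$.

A \textbf{formal generator} is a pair $(\epsilon,\sigma)$, where
$\epsilon\in\{\pm1\}^n$ and $\sigma$ is a permutation of $\{1,\dots,n\}$.
It is drawn as $n$ disjoint crosses of oriented arcs in the plane, in
which $\alpha_i$ meets $\beta_{\sigma(i)}$ with intersection sign
$\epsilon_i$. The set of formal generators is denoted by $\G_n$.

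A \textbf{formal flow} consists of a bigon or a rectangle in the plane,
with its sides prolonged slightly past the corners, together with $n-1$
or $n-2$ disjoint crosses outside it. All arcs are oriented and labeled.
Each label is used once, and an $\alpha$--arc meets a $\beta$--arc at
every crossing. Pictures related by an orientation preserving
diffeomorphism of the plane are identified. Thus a formal flow amounts to
the cyclic sequence of labeled, oriented sides of the polygon, together
with the labels and signs of the crosses. Traverse the boundary of the
polygon counterclockwise. The corners at which the $\alpha$--sides begin
are \emph{initial}, and the others are \emph{terminal}. Together with the
crosses they form generators $\x$ and $\y$ respectively, and we write
$\phi\colon\x\to\y$. The indices of the $\alpha$--sides are the
\emph{moving coordinates} of $\phi$. The set of formal flows is denoted
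by $\F_n$.

The axioms involve two kinds of configurations. In both, the labels, the
orientations and the additional crosses are arbitrary.

A \textbf{boundary degeneration} is a pair $\phi_1\colon\x\to\y$,
$\phi_2\colon\y\to\x$ obtained by cutting a disk along one arc into two
bigons, or an annulus along two arcs into two rectangles. It has type
$\alpha$ if the boundary circles are $\alpha$--curves and the cuts are
$\beta$--arcs, and type $\beta$ in the opposite case.

A \textbf{square} consists of two pairs $(\phi_1,\phi_2)$ and
$(\phi_3,\phi_4)$ of consecutive flows, both leading from a generator
$\x$ to a generator $\z$, and arising in one of two ways. Either $\phi_1$
and $\phi_2$ have disjoint moving coordinates, and $(\phi_3,\phi_4)$ uses
the same two polygons in the other order. Or the two pairs are the
decompositions $\{A,BC\}$ and $\{AB,C\}$ of one of the domains in
Figure~\ref{fig:squares}, or of its mirror image. Here juxtaposition
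denotes union.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (-.3,0)--(2.3,0) (-.3,1)--(2.3,1) (-.3,2)--(1.3,2);
\draw[dashed] (0,-.3)--(0,2.3) (1,-.3)--(1,2.3) (2,-.3)--(2,1.3);
\node at (.5,1.5) {$A$}; \node at (.5,.5) {$B$}; \node at (1.5,.5) {$C$};
\node at (1,-.8) {(a)};
\begin{scope}[shift={(7,1)}]
\draw (-2.3,0)--(2.3,0) (.7,-1)--(2.3,-1);
\draw[dashed] (1,-1.3)--(1,0) arc (0:180:1) -- (-1,-.3);
\draw[dashed] (2,-1.3)--(2,0) arc (0:180:2) -- (-2,-.3);
\node at (1.5,-.5) {$A$}; \node at (0,1.5) {$B$}; \node at (0,.45) {$C$};
\node at (0,-1.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{\textbf{Squares with a shared moving coordinate.}
In (a), $A=[0,1]\times[1,2]$, $B=[0,1]^2$ and $C=[1,2]\times[0,1]$.
In (b), $A=[1,2]\times[-1,0]$, while $C$ and $BC$ are the upper
half-disks of radii $1$ and $2$ about the origin. Either the horizontal
(solid) arcs or the remaining (dashed) arcs may be the $\alpha$--arcs.}
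\label{fig:squares}
\end{figure}

\begin{defn}\label{def:sign}
A function $S\colon\F_n\to\{\pm1\}$ is a \textbf{sign assignment} if
\begin{enumerate}
\item[(S-1)] $S(\phi_1)S(\phi_2)=1$ for boundary degenerations of type
$\alpha$;
\item[(S-2)] $S(\phi_1)S(\phi_2)=-1$ for boundary degenerations of type
$\beta$;
\item[(S-3)] $S(\phi_1)S(\phi_2)=-S(\phi_3)S(\phi_4)$ for squares.
\end{enumerate}
Sign assignments $S$ and $S'$ are \textbf{gauge equivalent} if there is a
function $u\colon\G_n\to\{\pm1\}$ with $S'(\phi)=u(\x)S(\phi)u(\y)$ for
all $\phi\colon\x\to\y$.
\end{defn}

\subsection{The root of a flow}

Let $e_1,\dots,e_n$ be the standard orthonormal basis of $\R^n$. We
identify the generator $(\epsilon,\sigma)$ with the matrix $\x$ given by
$\x e_i=\epsilon_ie_{\sigma(i)}$. Then $\G_n$ is the group of signed
permutation matrices. Let
\[
\Phi=\{\pm e_i\}\cup\{\pm e_i\pm e_j: i\neq j\}
\]
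be the root system $B_n$. The \emph{support} of a root is the set of
indices occurring in it. For $a\in\Phi$ let
\[
r_av=v-2\frac{\langle a,v\rangle}{\langle a,a\rangle}\,a
\]
be the reflection in $a$. These reflections preserve $\Phi$. They
generate $\G_n$, since $r_{e_i}$ changes one sign and $r_{e_i-e_j}$ is a
transposition.

\begin{defn}
To a side of a flow labeled $\alpha_i$ or $\beta_i$ attach the vector
$e_i$ if the side is oriented counterclockwise around the polygon, and
$-e_i$ otherwise. The \textbf{root} of the flow is the sum of the vectors
of its $\alpha$--sides.
\end{defn}

The support of the root is the set of moving coordinates.

\begin{lemma}\label{lem:flows}
For each $\x\in\G_n$ and $a\in\Phi$ there is exactly one formal flow with
initial generator $\x$ and root $a$. Its terminal generator is $\x r_a$.
\end{lemma}

\begin{proof}
Let $\phi\colon\x\to\y$ have root $a$. Consider a corner, and let $p$ and
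$q$ be the vectors of its $\alpha$--side and its $\beta$--side. The
boundary turns left at the corner. It passes from $\alpha$ to $\beta$ if
the corner is terminal, and from $\beta$ to $\alpha$ if it is initial.
Hence
\begin{equation}\label{eq:corner}
\y p=q\ \text{ at a terminal corner},\qquad
\x p=-q\ \text{ at an initial corner}.
\end{equation}
Every $\beta$--side has one corner of each kind. So for a bigon with
$a=p$ we get $\y p=-\x p$. For a rectangle with $a=p_1+p_2$ we get
$\y p_1=-\x p_2$ and $\y p_2=-\x p_1$. Since $\x$ and $\y$ agree on the
non-moving coordinates, $\y=\x r_a$ in both cases.

Now let $\x$ and $a$ be given. The summands of $a$ prescribe the
$\alpha$--sides. By \eqref{eq:corner} the side preceding the
$\alpha$--side $p$ must have vector $-\x p$, and $\x$ also prescribes the
crosses. This describes exactly one formal flow. (The two orderings of
the summands $p_1,p_2$ give the same cyclic sequence of sides.)
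\end{proof}

We write $(\x,a)$ for this flow. By the lemma, a path of consecutive
flows is specified by its initial generator and its sequence of roots.

\begin{lemma}\label{lem:relations}
\leavevmode
\begin{enumerate}
\item The boundary degenerations of type $\alpha$ are exactly the paths
with roots $(a,a)$. Those of type $\beta$ are exactly the paths with
roots $(a,-a)$.
\item The two paths of a square have roots $(a,b)$ and $(r_ab,a)$ for
some $a,b\in\Phi$.
\item Let $\x\in\G_n$, and let $a,b$ be roots with unequal supports.
After replacing $b$ by $-b$ if necessary, the paths from $\x$ with roots
$(a,b)$ and $(r_ab,a)$ form a square.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In type $\alpha$, both flows traverse each $\alpha$--circle in the
direction of the boundary of the disk or annulus, so their roots agree.
In type $\beta$, the $\alpha$--sides are the cuts, which the two flows
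traverse in opposite directions. Since labels and orientations are
arbitrary, every flow is the first member of a degeneration of each type.

(2) If the moving coordinates are disjoint, the roots are $(a,b)$ and
$(b,a)$, and $r_ab=b$. For Figure~\ref{fig:squares}, direct the
horizontal arcs to the right and the curved arcs counterclockwise. Attach
$\pm e_i$ to the arc labeled $\alpha_i$, according to whether its
orientation agrees with this direction. There are three cases, in which
we name these vectors as follows.
\begin{enumerate}
\item[I.] Diagram (a), with $\alpha$--arcs $p,q,s$ at heights $0,1,2$.
\item[II.] Diagram (b), with $\alpha$--arcs $p,q$ at heights $0,-1$.
\item[III.] Diagram (b), with $\alpha$--arcs $p,q$ of radii $1,2$.
\end{enumerate}
(The other choice of $\alpha$--arcs in (a) is the mirror image of I in
the diagonal.) Reading off the boundaries of the polygons gives the
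following table.
\[
\begin{array}{c|c|cc|cc}
 &\text{initial points}&(\phi_1,\phi_2)&\text{roots}
 &(\phi_3,\phi_4)&\text{roots}\\ \hline
\text{I}&(0,0),(2,1),(1,2)&(BC,A)&(p-q,\ q-s)&(AB,C)&(p-s,\ p-q)\\
\text{II}&(-2,0),(1,-1)&(BC,A)&(p,\ q-p)&(AB,C)&(q+p,\ p)\\
\text{III}&(1,0),(2,-1)&(A,BC)&(q-p,\ q)&(C,AB)&(p,\ q-p)
\end{array}
\]
Each row has the form $(a,b)$, $(r_ab,a)$. Passing to the mirror image
negates every root and exchanges initial and terminal corners. The roots
become $(-b,-a)$ and $(-a,-r_ab)$, which are $(r_{a'}b',a')$ and
$(a',b')$ for $a'=-a$ and $b'=-r_ab$.

(3) If the supports are disjoint, this is the first kind of square. If
they meet but are unequal, then their sizes are $(2,2)$, $(1,2)$ or
$(2,1)$, and they share exactly one index. Up to the sign of $b$, the
pair $(a,b)$ is then the first pair of roots in row I, II or III
respectively, for suitable labels and orientations of the
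$\alpha$--arcs. Each $\beta$--arc of the diagram contains exactly one
initial point. We can therefore label and orient the $\beta$--arcs, and
add crosses, so that the initial generator is $\x$.
\end{proof}

Let $\Cl_n$ be the real Clifford algebra generated by $e_1,\dots,e_n$
with relations $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\ne j$. The $2^n$
monomials $e_{i_1}\cdots e_{i_m}$ with $i_1<\dots<i_m$ form a basis of
$\Cl_n$. Reversing the order of all products preserves the relations, so
it defines an anti-automorphism. For $v,w\in\R^n$ we have
$vw+wv=2\langle v,w\rangle$. Writing $\hat a=a/|a|$, we obtain
\begin{equation}\label{eq:cliff}
\hat a^2=1,\qquad \hat a\,v\,\hat a=-r_av
\qquad(a\in\Phi,\ v\in\R^n).
\end{equation}
We can now state a more explicit form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:precise}
For every $n\geq 1$ there is exactly one gauge equivalence class of sign
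assignments. If $S$ is a sign assignment and $\phi_1,\dots,\phi_k$ is a
closed path of flows with roots $a_1,\dots,a_k$, then
\begin{equation}\label{eq:loop}
S(\phi_1)\cdots S(\phi_k)=\hat a_1\cdots\hat a_k\quad\text{in }\Cl_n.
\end{equation}
\end{thm}

\subsection{The cases $n=1$ and $n=2$}

For $n=1$ the four bigons are $(\x,\pm e_1)$ with $\x=\pm1$, and
$S(\x,\pm e_1)=\pm1$ is a sign assignment. In other words, a bigon is
positive exactly when its $\alpha$--side is oriented counterclockwise.
This agrees with \cite[Remark~2.11]{OSS}.

For $n=2$ the eight roots point in the directions
$\theta\in\frac\pi4\Z$, with bigons and rectangles alternating. The
product of the unit vectors in directions $\theta$ and $\theta'$ is
$\cos(\theta'-\theta)+\sin(\theta'-\theta)e_1e_2$, and $(e_1e_2)^2=-1$.
So by \eqref{eq:loop}, the product of the signs along a closed path with
directions $\theta_1,\dots,\theta_{2m}$ is
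$\cos(\theta_1-\theta_2+\dots+\theta_{2m-1}-\theta_{2m})$.

\section{Signs in a nice diagram}
\label{sec:diagram}

In a nice diagram with ordered, oriented curves, each empty bigon or
rectangle determines a formal flow, and so receives a sign. It is deduced
from Theorem~\ref{thm:main} in \cite[Section~3]{OSS} that the signed
count is a differential whose homology is stably invariant under nice
moves. That deduction applies unchanged, and we do not repeat it. It
involves further relations among signs, beyond the axioms. Any such
relation can be evaluated with \eqref{eq:loop}. For paths of length two
the outcome is as follows.

\begin{cor}\label{cor:two}
Let $(\phi_1,\phi_2)$ and $(\phi_3,\phi_4)$ be any two paths from $\x$ to
$\z$, and let $a_i$ be the root of $\phi_i$. For a sign assignment $S$,
put $\delta=\prod_{i=1}^4S(\phi_i)$. Then
\[
\hat a_1\hat a_2=\delta\,\hat a_3\hat a_4
\qquad\text{and}\qquad
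\langle\hat a_1,\hat a_2\rangle=\delta\,\langle\hat a_3,\hat a_4\rangle.
\]
\end{cor}

\begin{proof}
Apply \eqref{eq:loop} to the closed path from $\x$ with roots
$a_1,a_2,a_4,a_3$. By (S-1) and Lemma~\ref{lem:relations}(1), its last
two flows have the same signs as $\phi_4$ and $\phi_3$. This gives the
first identity. Adding its reversal gives the second.
\end{proof}

The inner products can be seen in the diagram. At a shared moving
coordinate of the intermediate generator, $\phi_1$ and $\phi_2$ occupy
adjacent quadrants. This coordinate contributes $-1$ to
$\langle a_1,a_2\rangle$ if the quadrants abut along the
$\alpha$--curve, and $+1$ if they abut along the $\beta$--curve. Suppose
that both paths have shared moving coordinates, and that at these
coordinates one path abuts only along $\alpha$--curves and the other only
along $\beta$--curves. Then $\delta=-1$, whatever the shape of the
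domain.

\section{The construction and the uniqueness of sign assignments}
\label{sec:proof}

We now prove Theorem~\ref{thm:precise}. The only geometric input is
Lemmas~\ref{lem:flows} and~\ref{lem:relations}.

\subsection{Lifting the generators}

The following standard fact says that the kernel of
$\mathrm{Pin}(n)\to\mathrm O(n)$ is $\{\pm1\}$, in the case we need.

\begin{lemma}\label{lem:kernel}
If $r_{a_1}\cdots r_{a_k}=1$, then $\hat a_1\cdots\hat a_k=\pm1$.
\end{lemma}

\begin{proof}
Taking determinants shows that $k$ is even. Hence
$g=\hat a_1\cdots\hat a_k$ is a combination of basis monomials of even
degree, and by \eqref{eq:cliff} it commutes with every $e_i$. Conjugation
by $e_i$ negates the even monomials containing $e_i$ and fixes the other
even monomials. So $g$ is a scalar. Reversal fixes scalars and takes $g$
to $g^{-1}$, so $g^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}: existence]
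For each $\x\in\G_n$ choose a factorization $\x=r_{a_1}\cdots r_{a_k}$,
and put $\widetilde\x=\hat a_1\cdots\hat a_k$. For a flow
$\phi\colon\x\to\y$ with root $a$ define
\begin{equation}\label{eq:def}
S(\phi)=\widetilde\x\,\hat a\,\widetilde\y^{\,-1}.
\end{equation}
Since $\x r_a\y^{-1}=1$, Lemma~\ref{lem:kernel} shows that
$S(\phi)=\pm1$. Along a path from $\x$ to $\z$ with roots
$a_1,\dots,a_k$ the product telescopes:
\begin{equation}\label{eq:path}
S(\phi_1)\cdots S(\phi_k)
=\widetilde\x\,\hat a_1\cdots\hat a_k\,\widetilde\z^{\,-1}.
\end{equation}
For a closed path, $\hat a_1\cdots\hat a_k$ is a scalar by
Lemma~\ref{lem:kernel}, so $S$ satisfies \eqref{eq:loop}.

By Lemma~\ref{lem:relations}(1), axioms (S-1) and (S-2) are now the
identities $\hat a\cdot\hat a=1$ and $\hat a\cdot(-\hat a)=-1$. By
Lemma~\ref{lem:relations}(2) and \eqref{eq:path}, axiom (S-3) is the
identity $\hat a\,\hat b=-(r_a\hat b)\,\hat a$. All three follow from
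\eqref{eq:cliff}.
\end{proof}

\subsection{Comparing two sign assignments}

Let $S$ and $S'$ be arbitrary sign assignments, and put $c=S\cdot S'$.
For $a\in\Phi$ define a map $T_a$ of $\G_n\times\{\pm1\}$ to itself,
written on the right, by
\[
(\x,t)\,T_a=\bigl(\x r_a,\ c(\x,a)\,t\bigr).
\]
The product of $c$ over any boundary degeneration is $1$. By
Lemma~\ref{lem:relations}(1) this says that $T_aT_a=T_aT_{-a}=1$, that
is,
\begin{equation}\label{eq:T1}
T_a^2=1,\qquad T_{-a}=T_a.
\end{equation}
The products of $c$ along the two paths of a square agree. By
Lemma~\ref{lem:relations}(3) and \eqref{eq:T1} this gives
\begin{equation}\label{eq:T2}
T_aT_bT_a=T_{r_ab}\qquad
\text{whenever $a$ and $b$ have unequal supports.}
\end{equation}

\begin{lemma}\label{lem:sort}
If $r_{a_1}\cdots r_{a_k}=1$, then $T_{a_1}\cdots T_{a_k}=1$.
\end{lemma}

\begin{proof}
We rewrite the word using \eqref{eq:T1} and \eqref{eq:T2}. The
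reflections $r_a$ satisfy the same relations, so rewriting preserves the
hypothesis. Suppose that all the $a_i$ are supported in $\{1,\dots,m\}$.
We use induction on $m$; for $m=0$ the word is empty. Put $e=e_m$. Call a
root supported in $\{1,\dots,m\}$ \emph{high} if its support contains
$m$, and \emph{low} otherwise. Low reflections fix $e$, and high ones do
not.

If $a$ is high and $b$ is low, then $T_aT_b=T_bT_{r_ba}$ and $r_ba$ is
high. So we can move all high letters to the right end of the word
without changing their number.

Next, a product $T_aT_b$ of two high letters can be rewritten with at
most one high letter. By \eqref{eq:T1} we may assume that $a$ and $b$
both have $e$--coefficient $1$. There are three cases.
\begin{itemize}
\item If $a=b$, the letters cancel.
\item If the supports are unequal, then $\langle a,b\rangle=1$ and one of
the roots has squared length $2$. Inverting the product if necessary, we
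may assume that this root is $a$. Then $r_ab=b-a$ is low, and
$T_aT_b=T_{b-a}T_a$.
\item Otherwise $a=e+p$ and $b=e-p$, where $p=\pm e_i$ is low. Since
$r_pa=b$ and $r_ap=-e$, we get $T_aT_b=T_aT_pT_aT_p=T_eT_p$.
\end{itemize}

Repeating these two steps, we reach a word with at most one high letter.
It cannot have exactly one, for the hypothesis would then express a high
reflection as a product of low ones, and such a product fixes $e$. So all
letters are low, and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}: uniqueness]
For $\x=r_{a_1}\cdots r_{a_k}$ define $u(\x)\in\{\pm1\}$ by
\[
(\mathrm{Id},1)\,T_{a_1}\cdots T_{a_k}=(\x,u(\x)).
\]
To see that $u(\x)$ is independent of the factorization, apply
Lemma~\ref{lem:sort} to one factorization followed by the reverse of
another. Appending a letter $T_a$ gives $u(\x r_a)=c(\x,a)u(\x)$. Hence
$S'(\phi)=u(\x)S(\phi)u(\y)$ for every $\phi\colon\x\to\y$, so $S$ and
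$S'$ are gauge equivalent.

Finally, the left side of \eqref{eq:loop} is gauge invariant. Since
\eqref{eq:loop} holds for the assignment \eqref{eq:def}, it holds for
every sign assignment. This proves Theorem~\ref{thm:precise}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
A diagram of Figure~\ref{fig:squares} and its mirror image give mutually
inverse, hence equivalent, relations among the $T_a$. The theorem is
therefore unchanged if only one of the two is admitted in (S-3).
\end{remark}

\end{document}
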